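\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theoremstar}{Theorem}
\newtheorem*{corollarystar}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\newcommand{\St}{\mathrm{St}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\U}{\mathbb U}
\newcommand{\mO}{\mathcal O}
\newcommand{\mA}{\mathcal A}
\newcommand{\mR}{\mathcal R}

\title{Metastability in $C$-minimal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
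\maketitle

\begin{abstract}
Let $T$ be a $C$-minimal expansion of the theory of algebraically closed valued fields. We show that $T$ need not be metastable over the value group: the rigid analytic structure on $\C((t^{\Q}))$ has a $C$-minimal reduct in which no set of parameters is a metastability basis. On the other hand, for every such $T$ and in every characteristic, the invariant types orthogonal to the value group are stably dominated.
\end{abstract}

The subject of this paper is stable domination in $C$-minimal fields, the expansions of algebraically closed valued fields whose unary definable sets are Boolean combinations of balls. Haskell, Hrushovski and Macpherson proved that the theory ACVF of algebraically closed valued fields is \emph{metastable} over the value group $\Gamma$. Namely, if $M$ is a maximally complete model and $a$ is any tuple, then $\tp(a/M\Gamma(Ma))$ is stably dominated \cite[Theorem 12.18]{HHM}. This underlies the analysis of definable groups by Hrushovski and Rideau-Kikuchi \cite{HR} and the work of Hrushovski and Loeser on Berkovich spaces \cite{HL}.

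Many properties of ACVF have been extended to $C$-minimal fields (see \cite{HM,CD,J24}). Hrushovski and Rideau-Kikuchi observe that their finite rank conditions (FD) hold in all of them \cite[Remark 1.7]{HR}. Their stronger hypothesis (FD$_\omega$), which asks for metastability bases, is verified there for ACVF. To our knowledge, the existence of such bases in an arbitrary $C$-minimal field has remained open. We show that they need not exist (definitions are recalled in Section \ref{sec1}).

\begin{theoremstar}
There is a $C$-minimal field which is not metastable over $\Gamma$. It has a $\emptyset$-definable type $p$ in two variables such that, for every set $C$ and every $a\models p|C$, the type $\tp(a/C\Gamma(Ca))$ is not stably dominated.
\end{theoremstar}

The example has residue characteristic $0$. We take a generic power series $f$ and name only the differences $f(x)-f(y)$ for $x,y$ of nearly equal valuation. Then $f$ is definable on each small circle around $0$, using parameters which depend on the circle, but it is not definable on any neighborhood of $0$. The same example refutes the analogue of the other domination theorem of \cite[Chapter 12]{HHM}, by which a type over a maximally complete model is dominated by its value group and residue field.

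The obstruction lies entirely in the new values. For types which add none, the theorem of Haskell, Hrushovski and Macpherson does extend.

\begin{theoremstar}
Every $C$-minimal field has an elementary extension $M$, with the same value group, such that $\tp(a/M)$ is stably dominated whenever $\Gamma(Ma)=\Gamma(M)$.
\end{theoremstar}

\begin{corollarystar}
For an invariant type in a $C$-minimal field, stable domination, generic stability and orthogonality to $\Gamma$ are equivalent.
\end{corollarystar}

For ACVF these statements are in \cite{HHM} and \cite[Proposition 2.9.1]{HL}. The proofs there rest on quantifier elimination and on valued vector spaces over maximally complete fields, which do not control the definable functions of an expansion. We use a majority argument on a Morley sequence instead. Generically stable types in $C$-minimal fields were studied earlier by Johnson \cite{J16}.

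Section \ref{sec1} collects the background on $C$-minimal fields and stable domination. The second theorem and its corollary are proved in Section \ref{sec2}. Section \ref{sec3} contains a non-definability result over the real field, from which the first theorem is deduced in Section \ref{sec4}.

\section{$C$-minimal fields}\label{sec1}

We write $K$, $\mO$, $k$ and $\Gamma$ for the valued field, the valuation ring, the residue field and the value group, and $v$ for the valuation. The closed ball $\{y:v(y-x)\geq\rho\}$ is denoted by $D(x,\rho)$. Points are closed balls of radius $\infty$, and $K$ counts as an open ball.

\begin{definition}
A \emph{$C$-minimal field} is an expansion of a non-trivially valued algebraically closed field such that, in every elementary extension, each definable subset of $K$ is a finite Boolean combination of balls.
\end{definition}

Let $T$ be the theory of a $C$-minimal field and $\U$ a monster model. Tuples and small sets of parameters may contain imaginaries, and balls are identified with their codes. We put
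\[\Gamma(A)=\dcl(A)\cap\Gamma=\acl(A)\cap\Gamma,\qquad k(A)=\acl(A)\cap k.\]
The theory $T$ is NIP. The following is standard (see \cite{HM,Holly} and \cite[Facts 2.3 and 2.5]{J24}).

\begin{fact}\label{basic}\leavevmode
\begin{enumerate}
\item An $A$-definable subset of $K$ is a finite union of sets $E\setminus(E_1\cup\dots\cup E_n)$, where $E$ and the $E_i\subsetneq E$ are balls of $\acl(A)$. Hence $\tp(x/\acl(A))$ is determined by the balls of $\acl(A)$ containing $x$.
\item $\Gamma$ is o-minimal. In particular, if $A$ contains a model, then every non-empty $A$-definable subset of $\Gamma$ meets $\Gamma(A)$.
\item $k$ is strongly minimal, stably embedded and eliminates imaginaries. In particular $k(A\xi)=k(k(A)\xi)$ for $\xi\in k$.
\end{enumerate}
\end{fact}

The generic type of a ball $E$ says that $x$ lies in $E$ and in no smaller ball. It is definable. If $E$ is closed, it is generically stable, since the maximal proper sub-balls of $E$ form a strongly minimal set (or $E$ is a point). The generic types of balls give the next fact; see the proof of \cite[Theorem 3.1]{J20} and \cite[Lemmas 2.2 and 2.3]{HR}.

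\begin{fact}\label{deftypes}
Every non-empty $A$-definable set contains an $\acl(A)$-definable global type. If $M$ is a model, $\tp(a/M)$ is definable and $b$ realizes over $\acl(Ma)$ an $\acl(Ma)$-definable global type, then $\tp(ab/M)$ is definable.
\end{fact}

Let $\St_C$ be the structure formed by the stable, stably embedded $C$-definable sets, and let $\St_C(b)=\dcl(Cb)\cap\St_C$.

\begin{definition}
The type $\tp(a/C)$ is \emph{stably dominated} if there is a tuple $\alpha$ from $\St_C(a)$, possibly infinite, such that $\tp(b/C\alpha)\vdash\tp(b/Ca)$ whenever $\St_C(b)$ is independent from $\alpha$ in $\St_C$. A set $C$ is a \emph{metastability basis} if $\tp(a/C\Gamma(Ca))$ is stably dominated for all $a$. The theory is \emph{metastable over $\Gamma$} if every set is contained in a metastability basis and every type over an algebraically closed set has a global extension invariant over that set.
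\end{definition}

A global invariant type is \emph{orthogonal to $\Gamma$} if every definable function into $\Gamma$ is constant on it. If the type is $C$-invariant and the function is $C$-definable, the constant lies in $\Gamma(C)$.

\begin{fact}\label{stdom}\leavevmode
\begin{enumerate}
\item If $\tp(a/C)$ is stably dominated, then so are $\tp(a/\acl(C))$ and $\tp(b/C)$ for $b\in\acl(Ca)$. Moreover $\tp(a/\acl(C))$ has a unique $\acl(C)$-invariant global extension, which is generically stable \cite[3.13, 3.31, 6.12]{HHM}.
\item A generically stable $C$-invariant type $q$ is $C$-definable, is orthogonal to $\Gamma$ and commutes with every invariant type. An infinite Morley sequence of $q$ over $C$ is an indiscernible set with limit type $q$ \cite[Section 2.2.2]{Simon}.
\item If $q$ is $C$-invariant and $q|B$ is stably dominated for some $B\supseteq C$, then $q|C$ is stably dominated (\cite{SV}, extending \cite[Theorem 4.9]{HHM}).
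\end{enumerate}
\end{fact}

For $A=\acl(A)$ and $x\in K$, the balls of $A$ containing $x$ form a chain. We denote its intersection by $P(x/A)$.

\begin{lemma}\label{hollow}
Suppose $A=\acl(A)$ and $\Gamma(Ax)=\Gamma(A)$. Then either $P(x/A)$ is a closed ball of $A$, or no ball of $A$ is strictly contained in $P(x/A)$.
\end{lemma}

\begin{proof}
Let $E\subsetneq P(x/A)$ be a ball of $A$, so that $x\notin E$. The smallest ball containing $E$ and $x$ is closed, and its radius lies in $\Gamma(Ax)=\Gamma(A)$. It therefore belongs to $A$, and it is the least member of the chain.
\end{proof}

\section{Types orthogonal to the value group}\label{sec2}

In this section $T$ is the theory of an arbitrary $C$-minimal field. We first construct the models which take the place of maximally complete fields.

\begin{lemma}\label{samegamma}
Every set $A$ containing a model is contained in a model $N$ with $\Gamma(N)=\Gamma(A)$.
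\end{lemma}

\begin{proof}
By the Tarski--Vaught test it suffices, given $A=\acl(A)$ and a non-empty $A$-definable $X\subseteq K$, to find $x\in X$ with $\Gamma(Ax)=\Gamma(A)$. We may assume $X=E\setminus(E_1\cup\dots\cup E_n)$ as in Fact \ref{basic}.

If $E$ is closed, take $x$ generic in $E$ over $A$. If $E$ is open and has a proper sub-ball in $A$, then some closed ball $E'\subsetneq E$ of $A$ strictly contains every $E_i$; take $x$ generic in $E'$. Both generic types are orthogonal to $\Gamma$.

Otherwise $X=E$ and all its points have the same type over $A$. An $A$-definable function $E\to\Gamma$ takes some value in $\Gamma(A)$, so it is constant. Any $x\in E$ will do.
\end{proof}

\begin{definition}
A model $M$ is \emph{saturated over $\Gamma$} if $\tp(a/A)$ is realized in $M$ whenever $a$ is a finite tuple with $\Gamma(Ma)=\Gamma(M)$, and $A\subseteq M$ has cardinality at most $|\Gamma(M)|+|T|$.
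\end{definition}

\begin{lemma}\label{exist}
Every model $M_0$ has an elementary extension $M$ which is saturated over $\Gamma$ and satisfies $\Gamma(M)=\Gamma(M_0)$.
\end{lemma}

\begin{proof}
Let $\kappa=|\Gamma(M_0)|+|T|$. We build a continuous chain $(M_\alpha)_{\alpha<\kappa^+}$ of models with value group $\Gamma(M_0)$. To obtain $M_{\alpha+1}$, run through all types in finitely many variables over subsets of $M_\alpha$. If the current type has a realization which adds no value to the model built so far, adjoin one and apply Lemma \ref{samegamma}.

Let $M$ be the union. A subset $A\subseteq M$ of cardinality at most $\kappa$ lies in some $M_\alpha$. If $\Gamma(Ma)=\Gamma(M)$, then $a$ adds no value to any of the intermediate models, so $\tp(a/A)$ is realized in $M_{\alpha+1}$.
\end{proof}

Fix a model $M$. Two sets $A,B\supseteq M$ are called \emph{$k$-independent} if $k(A)$ and $k(B)$ are independent over $k(M)$ in the strongly minimal set $k$.

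\begin{definition}
The type $\tp(a/M)$ is \emph{$k$-dominated} if, for every $B\supseteq M$, all its realizations $a'$ such that $Ma'$ and $B$ are $k$-independent have the same type over $B$.
\end{definition}

\begin{lemma}\label{kdom}
Suppose that $\tp(a/M)$ is $k$-dominated, and let $A=\acl(Ma)$.
\begin{enumerate}
\item $\tp(a/M)$ is stably dominated. If $q$ is its $M$-invariant global extension and $B\supseteq M$, then $a\models q|B$ if and only if $A$ and $B$ are $k$-independent.
\item If $A$ and $B$ are $k$-independent, then $\tp(A/Ma)\vdash\tp(A/Ba)$ and $\tp(B/A)$ is finitely satisfiable in $M$. Hence $\tp(ae/M)$ is $k$-dominated for all $e\in A$.
\item If $A$ and $B$ are $k$-independent, then $k(AB)=k(k(A)k(B))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $q$ be any $M$-invariant global extension. If $a\models q|B$, then $A$ and $B$ are $k$-independent, because an $M$-invariant type in $k$ does not fork over $M$. The converse follows by $k$-domination. Let $\alpha$ enumerate $\dcl(Ma)\cap k$. Suppose that $\St_M(b)$ is independent from $\alpha$ and that $b'\equiv_{M\alpha}b$. Then $a$ realizes both $q|Mb$ and $q|Mb'$, so $b\equiv_{Ma}b'$ by invariance.

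(2) As $q$ is $M$-definable, $\tp(B/Ma)$ is finitely satisfiable in $M$. Let $e\in A$. If a formula over $Ba$ defined a proper non-empty subset of the conjugates of $e$ over $Ma$, then by finite satisfiability so would a formula over $Ma$. This is impossible, which gives the first assertion. Equivalently, $\tp(B/Ma)$ has a unique extension to $A$, and that extension must be finitely satisfiable in $M$.

(3) Let $\eta\in k$ be non-algebraic over $k(A)k(B)$, and choose $\eta'\in k\setminus\acl(AB)$. Then $\eta\equiv_B\eta'$, and $A$ is $k$-independent from both $B\eta$ and $B\eta'$. By (1) and invariance, $\eta\equiv_{Ba}\eta'$. So $\eta\notin\acl(AB)$.
\end{proof}

The next lemma is the inductive step.

\begin{lemma}\label{step}
Let $M$ be saturated over $\Gamma$, let $a$ be a finite tuple with $\tp(a/M)$ $k$-dominated, and put $A=\acl(Ma)$. Let $x\in K$ satisfy $\Gamma(Ax)=\Gamma(M)$. If $Ax$ and $B\supseteq M$ are $k$-independent, then every ball of $\acl(AB)$ containing $x$ contains $P(x/A)$.
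\end{lemma}

\begin{proof}
Write $P=P(x/A)$. If the conclusion fails, there is a ball $E\in\acl(AB)$ with $x\in E\subsetneq P$. We distinguish three cases.

\medskip\noindent\textbf{Case 1:} $P$ is a closed ball of $A$. Let $S$ be the set of its maximal proper sub-balls and $s\in S$ the one containing $E$. Then $s\in\acl(AB)\setminus A$.

If $S\cap A$ is finite, some formula over $AB$ defines a finite non-empty subset of the $A$-definable set $S\setminus A$. By Lemma \ref{kdom}(2) so does a formula over $A$, which is absurd.

If $S\cap A$ is infinite, two of its elements determine an $A$-definable affine bijection $S\to k$. The image $\xi$ of $s$ lies in $k(Ax)\setminus k(A)$. By $k$-independence $\xi$ is not algebraic over $k(A)k(B)$. Lemma \ref{kdom}(3) then gives $\xi\notin\acl(AB)$, a contradiction.

\medskip\noindent\textbf{Case 2:} $P$ is an open ball of $A$. Some formula over $AB$ defines a finite non-empty set of proper sub-balls of $P$. Again so does a formula over $A$, contradicting Lemma \ref{hollow}.

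\medskip\noindent\textbf{Case 3:} The chain defining $P$ has no least element. By Lemma \ref{hollow}, $P$ contains no ball of $A$. The set
\[I=\{\rho\in\Gamma(M):D(x,\rho)\in A\}\]
is a non-empty initial segment of $\Gamma(M)$ without a maximum, and $P=\bigcap_{\rho\in I}D(x,\rho)$.

Choose a finite tuple $b$ from $B$ and an $M$-definable family $F(u,w)$ of sets of at most $m$ balls, with $E\in F(a,b)$. Let $\varphi(u,Z;w)$ say that some member of $F(u,w)$ is contained in the ball $Z$. There is an $M$-definable function $h$ into $\Gamma\cup\{\pm\infty\}$ such that for all $\rho\in\Gamma$
\[h(u,y,w)\geq\rho\iff\varphi(u,D(y,\rho);w).\]

\noindent\textbf{Claim:} There is an $M$-definable function $H$ into $\Gamma\cup\{\pm\infty\}$ such that, whenever $A$ and $Mw$ are $k$-independent and $\rho\in I$,
\[H(w)\geq\rho\iff h(a,x,w)\geq\rho.\]

\noindent\textit{Proof of the claim.} By Lemma \ref{kdom}, for $\rho\in I$ the type of $(a,D(x,\rho))$ over $M$ extends to an $M$-definable generically stable type $q_\rho$. Take $M_0\preceq M$ of cardinality at most $|\Gamma(M)|+|T|$, containing $I$, over which all the $q_\rho$ are definable. By saturation over $\Gamma$ we can choose $a_jx_j\in M$ for $j<\omega$ with
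\[a_jx_j\models\tp(ax/M_0\,a_0x_0\dots a_{j-1}x_{j-1}).\]
Then $(a_j,D(x_j,\rho))_{j<\omega}$ is a Morley sequence of $q_\rho$ over $M_0$, simultaneously for all $\rho\in I$.

By NIP there is $n$, depending only on $\varphi$, such that on an infinite indiscernible set every instance of $\varphi$ holds at most $n$ times or fails at most $n$ times. Let $H(w)$ be the median of the values $h(a_j,x_j,w)$ for $0\leq j\leq 2n$. For $\rho\in I$ we get that $H(w)\geq\rho$ if and only if $\varphi(u,Z;w)\in q_\rho$. If $A$ and $Mw$ are $k$-independent, then $(a,D(x,\rho))\models q_\rho|Mw$, and the claim follows.

\medskip
By the claim, $H(b)$ is an upper bound of $I$. On the other hand, $H(w)$ is not an upper bound of $I$ for any $w\in M$: otherwise one of the finitely many balls of $F(a,w)$, all of which belong to $A$, would lie in $P$.

Let $\sigma\in\Gamma(M)\cup\{\infty\}$ be the supremum of the image of $H$. It is an upper bound of $I$, so it is not attained, as $M$ is a model. By o-minimality the image contains an interval $(\sigma_0,\sigma)$ with $\sigma_0\in\Gamma(M)$. The elements of $\Gamma(M)$ in this interval are values of $H$ on $M$, so they lie in $I$. Hence
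\[I=\{\rho\in\Gamma(M):\rho<\sigma\}.\]

Apply Fact \ref{deftypes} to the fiber of $H$ above a realization of the definable type ``just below $\sigma$'' over $M$. This gives an $M$-definable global type $r(w)$ containing $H(w)\geq\rho$ for all $\rho\in I$. For $\rho\in\Gamma$ put
\[Y_\rho=\{y\in K:\ (h(a,y,w)\geq\rho)\in r(w)\}.\]
This family is $Ma$-definable, and each $Y_\rho$ meets at most $m$ closed balls of radius $\rho$.

Let $w\models r|Ax$. The invariant extension of $\tp(a/M)$ commutes with $r$, so $A$ and $Mw$ are $k$-independent. By the claim, $x\in Y_\rho$ for all $\rho\in I$. Thus the $Ax$-definable set $\{\rho<\sigma:x\notin Y_\rho\}$ does not meet $\Gamma(Ax)=\Gamma(M)$, and by Fact \ref{basic}(2) it is empty.

It follows that $x$ belongs to the $Ma$-definable set $\bigcap_{\rho<\sigma}Y_\rho$, which meets at most $m$ closed balls of radius $\sigma$. Therefore $D(x,\sigma)$ is a ball of $A$ contained in $P$, a contradiction.
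\end{proof}

\begin{theorem}\label{positive}
Let $M$ be saturated over $\Gamma$ and let $a$ be a finite tuple with $\Gamma(Ma)=\Gamma(M)$. Then $\tp(a/M)$ is stably dominated. If $a\in K^n$, it is $k$-dominated.
\end{theorem}

\begin{proof}
We prove the second assertion by induction on $n$, the case $n=0$ being trivial. Suppose that $\tp(a/M)$ is $k$-dominated and that $x\in K$ satisfies $\Gamma(Max)=\Gamma(M)$. Let $a_1x_1$ and $a_2x_2$ realize $\tp(ax/M)$, with each $Ma_ix_i$ $k$-independent from $B$.

After applying an automorphism over $B$ we may assume $a_1=a_2$. Put $A=\acl(Ma_1)$. By Lemma \ref{kdom}(2), after a further automorphism over $Ba_1$ we may assume $x_1\equiv_Ax_2$. Then $P(x_1/A)=P(x_2/A)$. By Lemma \ref{step}, $x_1$ and $x_2$ lie in the same balls of $\acl(AB)$, so $x_1\equiv_{AB}x_2$.

For an arbitrary $a$, Lemma \ref{samegamma} gives $a'\in K^n$ with $a\in\dcl(a')$ and $\Gamma(Ma')=\Gamma(M)$. Now apply Lemma \ref{kdom}(1) and Fact \ref{stdom}(1).
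\end{proof}

Together with Lemma \ref{exist}, this is the second theorem of the introduction.

\begin{corollary}
For a global $C$-invariant type $q$ the following are equivalent:
\begin{enumerate}
\item $q|C$ is stably dominated;
\item $q$ is generically stable;
\item $q$ is orthogonal to $\Gamma$.
\end{enumerate}
\end{corollary}

\begin{proof}
Fact \ref{stdom} gives $(1)\Rightarrow(2)\Rightarrow(3)$. Assume (3), and take $M\supseteq C$ saturated over $\Gamma$. If $a\models q|M$, then $\Gamma(Ma)=\Gamma(M)$. So $q|M$ is stably dominated by Theorem \ref{positive}, and (1) follows from Fact \ref{stdom}(3).
\end{proof}

\section{A germ not definable from its differences}\label{sec3}

Here we work over the real field and identify $\C$ with $\R^2$. We need a function which is strongly transcendental in the sense of Le Gal \cite{LeGal}. Such functions were used to obtain non-definable holomorphic germs in \cite{JKLS}. We include the short existence proof, in the form we need.

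\begin{lemma}\label{generic}
There is an entire function $f$ such that for every finite $P\subseteq\C$ and every $J\geq0$, the real and imaginary parts of the numbers
\[p,\ f(p),\ f'(p),\ \dots,\ f^{(J)}(p)\qquad(p\in P)\]
generate a field of transcendence degree at least $2|P|(J+1)$ over $\Q$.
\end{lemma}

\begin{proof}
Fix $n\geq1$ and $J$, and let $U\subseteq\C^n$ be the set of tuples with distinct coordinates. For $p\in U$ let $jf(p)\in U\times\C^{n(J+1)}$ list the $p_i$ and the $f^{(s)}(p_i)$ for $s\leq J$. Let $V\subseteq\C^{n+n(J+1)}$ be a real algebraic set defined over $\Q$, of dimension less than $2n(J+1)$, and let $L\subseteq U$ be compact.

The entire functions $f$ with $jf(L)\cap V=\emptyset$ form an open set for the topology of locally uniform convergence. This set is also dense. Indeed, given $f$, Hermite interpolation assigns to each $(p,w)\in U\times\C^{n(J+1)}$ the unique polynomial $g$ of degree less than $n(J+1)$ with $j(f+g)(p)=(p,w)$. This is a smooth map into a space of real dimension $2n(J+1)$, so the image of $V$ has measure zero. For $g$ outside that image, $j(f+g)(U)$ misses $V$.

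Countably many choices of $n,J,V,L$ suffice, and Baire's theorem applies.
\end{proof}

Fix such an $f$ for the rest of the paper, and put
\[G(\xi,u)=f(u\xi)-f(\xi).\]
Let $\R_G$ be the expansion of the ordered field of reals, with constants for all reals, by the real and imaginary parts of $G$ and of all its partial derivatives, each restricted to the compact boxes contained in $\C\times\C^\times$. Gabrielov proved that an expansion of the real field by a family of restricted analytic functions closed under partial derivatives is model complete \cite{Gab}. Hence every set definable in $\R_G$ is existentially definable.

The following desingularization argument is due to Wilkie \cite{Wil96}.

\begin{lemma}\label{nonsingular}
Let $\mA$ be a $\Q$-algebra of real analytic functions on $\R^d$ which contains the coordinates and is closed under partial derivatives. If some elements of $\mA$ have a common zero, then they have a common zero at which $d$ elements of $\mA$ vanish with linearly independent gradients.
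\end{lemma}

\begin{proof}
Choose a common zero $z$, and $g_1,\dots,g_r\in\mA$ vanishing at $z$ with independent gradients, with $r$ maximal. Near $z$ the $g_i$ define a manifold $W$, on which $d-r$ of the coordinates form a chart. Multiply the coordinate vector fields of this chart by the corresponding non-zero Jacobian minor. By Cramer's rule, the resulting vector fields have coefficients in $\mA$.

Suppose $g\in\mA$ and $g|W$ has a zero of finite order $s\geq1$ at $z$. Applying $s-1$ suitable such vector fields to $g$, we obtain an element of $\mA$ with a zero of order $1$ on $W$. This contradicts maximality. So every $g\in\mA$ vanishing at $z$ vanishes on $W$ near $z$, and the points of $W$ near $z$ are common zeros.

If $r<d$, choose such a point at which one of the coordinates of the chart is rational. This gives one more equation from $\mA$ with an independent gradient, again contradicting maximality.
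\end{proof}

The next proof counts derivations, in the manner of \cite{Wil08}.

\begin{proposition}\label{real}
For no $\eta>0$ is the restriction of $f$ to the interval $(0,\eta)$ definable in $\R_G$.
\end{proposition}

\begin{proof}
Suppose it is, and take an existential formula for its graph. Introduce new variables to remove nested terms and to replace inequalities by equations. The graph is then a finite union of projections of solution sets of systems of the following form. The unknown is $z=(x,y,w)\in\R\times\C\times\R^{d-3}$. There are at most $e$ pairs $(\xi_r,u_r)$ of complex variables among the coordinates of $z$. Each equation is a polynomial in $z$ and in the real and imaginary parts of $G$ and its derivatives at these pairs. The equations force each pair into a compact box in $\C\times\C^\times$.

Since there are finitely many systems, we may use the same $e$ for all of them. We also find $\lambda\in(0,1)$ such that $\lambda\leq|u_r|\leq\lambda^{-1}$ at every solution, and $c\in\R^l$ such that all coefficients lie in $\Q[c]$.

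Fix $m>l$ and rationals $x_1,\dots,x_m\in(0,\eta)$ with $x_{j+1}<\lambda^{me}x_j$. For each $j$, one of the systems has a solution with $x=x_j$. Let $\mA_j$ be the $\Q[c]$-algebra generated by the coordinates and by the real and imaginary parts of $G$ and all its derivatives at the pairs of this system. By Lemma \ref{nonsingular}, there is such a solution $z^j$ which is a non-singular zero of a square system $\Sigma_j$ over $\mA_j$. Its $y$-coordinate is $f(x_j)$.

Form a graph with an edge between $\xi_r$ and $u_r\xi_r$ for every pair of every $z^j$. Its vertex set $P\subseteq\C$ consists of these points together with $x_1,\dots,x_m$. There are at most $me$ edges, and along an edge the modulus changes by a factor between $\lambda$ and $\lambda^{-1}$. Therefore $x_1,\dots,x_m$ lie in distinct connected components.

Let $J$ bound the order of the derivatives of $G$ occurring in the $\Sigma_j$. Extend each derivation $\delta:\R\to\R$ to $\C$ by $\delta(i)=0$, and for $p\in P$ put
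\[\omega_s(p)=\delta(f^{(s)}(p))-f^{(s+1)}(p)\,\delta p.\]
Consider the following conditions on $\delta$:
\begin{enumerate}
\item[(a)] $\delta c=0$;
\item[(b)] $\omega_s(p)=0$ for $p\in P$ and $1\leq s\leq J$;
\item[(c)] $\omega_0$ is constant on the component of each $x_j$, and zero on all other components.
\end{enumerate}
They amount to at most
\[l+2|P|J+2(|P|-m)<2|P|(J+1)\]
real linear conditions. Let $F$ be the field associated with $P$ and $J$ in Lemma \ref{generic}. Its transcendence degree exceeds the number of conditions, so some derivation $\delta$ satisfies (a)--(c) and does not vanish on $F$.

By (c), $\omega_0$ takes the same value at the two ends of each edge. So $\delta$ obeys the chain rule for $G$ at each pair $(\xi_r,u_r)$. A derivative of $G$ of order between $1$ and $J$ is a polynomial over $\mathbb Z$ in $\xi$, $u$, $f^{(s)}(\xi)$ and $f^{(s)}(u\xi)$, with $1\leq s\leq J$. By (b), $\delta$ obeys the chain rule for it as well. Together with (a) this gives
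\[0=\delta(g(z^j))=\nabla g(z^j)\cdot\delta z^j\qquad\text{for all }g\in\Sigma_j.\]
Hence $\delta z^j=0$ for all $j$.

It follows that $\delta$ vanishes on $P$ and on each $f(x_j)$. Thus $\omega_0(x_j)=0$, and by (c) $\omega_0$ vanishes on all of $P$. Consequently $\delta(f^{(s)}(p))=\omega_s(p)=0$ for all $p\in P$ and $0\leq s\leq J$. So $\delta$ vanishes on $F$, a contradiction.
\end{proof}

\section{A non-metastable $C$-minimal field}\label{sec4}

Let $R=\R((t^\Q))$ and $\K=R[i]=\C((t^\Q))$, with $v(t)=1$. Write $f=\sum_s a_sX^s$ and $f_n=\sum_{s<n}a_sX^s$. The series converges on $t\mO$, where
\begin{equation}\label{taylor}
v(f(x)-f_n(x))\geq n\,v(x).
\end{equation}
Let $\K_f$ be the valued field $\K$ with constants for $t$ and the $a_s$, expanded by $f|t\mO$. Since $f(tX)$ belongs to the Tate algebra over $\K$, this is a reduct of the rigid analytic structure on the complete algebraically closed field $\K$. That structure is $C$-minimal by a theorem of Lipshitz and Robinson \cite{LR}. Put
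\[\Omega=\{(x,y)\in(t\mO\setminus\{0\})^2:\ |v(x)-v(y)|\leq 1\},\]
and let $\Delta(x,y)=f(x)-f(y)$ on $\Omega$. Our example is
\[\K_\Delta=(\K,+,\cdot,\mO,t,(a_s)_{s<\omega},\Delta).\]
Both $\K_f$ and its reduct $\K_\Delta$ are $C$-minimal fields.

We also use the structure $R_\an$ on $R$, in which restricted real analytic functions are interpreted by their Taylor series. It is an elementary extension of the o-minimal structure $\R_\an$ \cite{DMM}. The next fact combines \cite{BP} with the honest definitions of \cite{CS}; see also \cite[Chapter 3]{Simon}.

\begin{fact}\label{honest}
Let $\mR$ be an o-minimal structure, and let $X$ be definable in the expansion of $\mR$ by all externally definable sets. There is a formula $\theta(z,w)$ in the language of $\mR$ such that, for every finite $X_0\subseteq X$, some $d\in\mR$ satisfies $X_0\subseteq\theta(\mR,d)\subseteq X$.
\end{fact}

\begin{lemma}\label{nodef}
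Let $X\subseteq\K^2$ be definable with parameters in $\K_\Delta$, and suppose all its fibers over the first coordinate have at most $m$ elements. Then $X$ does not contain $(t^n,f(t^n))$ for all large $n$.
\end{lemma}

\begin{proof}
Suppose it does. For $0<\varepsilon<1$ let $\Delta_\varepsilon$ be the function $f(x)-f(y)$ on the set
\[0<|x|,|y|\leq1,\qquad\varepsilon\leq|x/y|\leq\varepsilon^{-1},\]
where $|\cdot|$ is the modulus. It is definable in $R_\an$, uniformly in $\varepsilon$. The structure $\mR=(R,+,\cdot,<,\Delta_{t^2})$ is thus o-minimal. The ring $\mO$ is externally definable in $\mR$, and $\Delta$ is the restriction of $\Delta_{t^2}$ to $\Omega$. So Fact \ref{honest} applies to $X\subseteq R^4$.

By compactness, in an elementary extension of $\mR$ there is a formula $\theta(x,y,d)$ which has at most $m$ solutions $y$ for each $x$ and holds at $(t^n,f(t^n))$ for all large $n$. Allowing parameters from $R$ in $\theta$, we may assume that $d$ is $\dcl$-independent over $R$. Here definable closure is taken in the language of $\mR$.

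Let $(b,c)$ realize the limit of the types $\tp(t^n,f(t^n)/Rd)$ along a non-principal ultrafilter. This type is finitely satisfiable in $R$, so $d$ remains independent over $Rbc$. As $c\in\dcl(Rbd)$, additivity of dimension gives $c\in\dcl(Rb)$. Hence some function $g$ definable in $\mR$ satisfies $g(t^n)=f(t^n)$ for infinitely many $n$. The $t^n$ tend to $0$ in $R$, so by o-minimality of $R_\an$ we have $g=f$ on an interval $(0,\eta)$.

The existence of $\varepsilon$, $\eta$ and parameters for which the formula defining $g$, read with $\Delta_\varepsilon$, defines $f|(0,\eta)$ is a sentence true in $R_\an$. It therefore holds in $\R_\an$. For real $\varepsilon$, however, $\Delta_\varepsilon(x,y)=G(y,x/y)$ is definable in $\R_G$, because $(y,x/y)$ stays in a compact subset of $\C\times\C^\times$. This contradicts Proposition \ref{real}.
\end{proof}

From now on $T$ is the theory of $\K_\Delta$, and types and algebraic closures refer to $T$. We take as monster model $\U=\mathbf R[i]$, where $\mathbf R$ is a monster model of the theory of $(R_\an,\mO\cap R,t)$. In particular $f$ is defined on $t\mO$ in $\U$, although it is not in the language of $T$. Let $p(x,y)$ be the partial type over $\U$ given by
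\[x\neq0,\qquad v(x)>\rho\quad(\rho\in\Gamma),\qquad v(y-f_n(x))\geq n\,v(x)\quad(n<\omega).\]

\begin{lemma}\label{type}
Let $M_0\preceq\mathbf R$ be small and $M=M_0[i]$. Let $b\in\mathbf R$ be positive and smaller than all positive elements of $M_0$. Put $\gamma=v(b)$ and $c=f(b)$. Then:
\begin{enumerate}
\item $c\notin\acl(Mb)$;
\item $p$ generates a complete $\emptyset$-definable type, and $(b,c)\models p|M$;
\item for $C\subseteq\dcl(M)$ we have $\Gamma(Cbc)=\Gamma(C)\oplus\Q\gamma$ and $k(Cbc)=k(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise some formula $\varphi(x,y)$ of $T$ over $M$, with at most $m$ solutions for each $x$, holds at $(b,f(b))$. Since $\K_f$ is $C$-minimal and $v(b)>\Gamma(M)$, the formula $\varphi(x,f(x))$ holds on a punctured ball around $0$. The existence of parameters with these two properties transfers to $\K_f$, contradicting Lemma \ref{nodef}.

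(2) Let $N_0$ be the definable closure of $M_0b$ in the language of $\R_\an$, and $N=N_0[i]$. By model completeness of $T$-convex theories \cite{DL}, $N_0\preceq\mathbf R$ also in the language with the valuation ring. Hence $N\preceq\U$, and $b,c\in N$.

In models of the theory of $\R_\an$, a non-zero definable germ at $0^+$ is asymptotic to a constant times a rational power \cite{Miller}. So each non-zero element of $N$ has the form $\mu b^q(1+\nu)$ with $\mu\in M^\times$, $q\in\Q$ and $v(\nu)>0$. Thus
\begin{equation}\label{gammaN}
\Gamma(N)=\Gamma(M)\oplus\Q\gamma,\qquad k(N)=k(M).
\end{equation}
In particular the multiples of $\gamma$ are cofinal in $\Gamma(N)$.

By \eqref{taylor}, $c$ lies in $P=\bigcap_nD(f_n(b),n\gamma)$. A ball of $\acl(Mb)$ contained in $P$ has radius $\infty$, so it is a point $c_1\in N$. Then $v(c-c_1)\geq n\gamma$ for all $n$, so $c_1=c$, contradicting (1). Therefore all elements of $P$ have the same type over $Mb$.

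The conditions $x\neq0$ and $v(x)>\Gamma(M)$ determine $\tp(b/M)$. So the formulas of $p$ with parameters in $M$ determine $\tp(bc/M)$. As $M$ can be taken arbitrarily large, $p$ is complete. It is generated by $\emptyset$-definable families of formulas. By compactness, for each $\varphi$ the set of $d$ with $p\vdash\varphi(x,y,d)$ is a union of $\emptyset$-definable sets. So is its complement, and hence $p$ is $\emptyset$-definable.

(3) Let $h$ be a $C$-definable function into $\Gamma$. By \eqref{gammaN}, $h(b,c)=\rho+q\gamma$ with $\rho\in\Gamma(M)$ and $q\in\Q$. The formula $h(x,y)-q\,v(x)=\rho$ belongs to $p$, so $\rho\in\Gamma(C)$ by invariance. The same argument applies to functions into $k$.
\end{proof}

\begin{theorem}\label{negative}
For every small set $C$ and every $a\models p|C$, the type $\tp(a/C\Gamma(Ca))$ is not stably dominated. In particular, the $C$-minimal field $\K_\Delta$ has no metastability basis and is not metastable over $\Gamma$.
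\end{theorem}

\begin{proof}
Choose $M,b,c,\gamma$ as in Lemma \ref{type} with $C\subseteq\dcl(M)$. We may assume $a=(b,c)$. Then
\[C':=\acl(C\Gamma(Ca))=\acl(C\gamma)\subseteq\acl(Mb).\]
Suppose that $\tp(a/C\Gamma(Ca))$ is stably dominated. By Fact \ref{stdom}, $\tp(bc/C')$ has a $C'$-invariant global extension $q$ which is orthogonal to $\Gamma$. Since $c\notin\acl(C'b)$, there is $\tilde c\neq c$ with $b\tilde c\equiv_{C'}bc$. Let $(b',c')\models q|C'bc\tilde c$.

We have $v(b')=\gamma$, so $(b,b')\in\Omega$. Put
\[\rho=v\bigl(c-c'-\Delta(b,b')\bigr).\]
By orthogonality, $\rho$ is $\infty$ or lies in $\Gamma(C'bc)=\Gamma(C)\oplus\Q\gamma$. On the other hand, $c-c'-\Delta(b,b')=f(b')-c'$. As $b'c'\equiv_{C'}bc$, we have $v(c'-f_n(b'))\geq n\gamma$, and so \eqref{taylor} gives $\rho\geq n\gamma$ for all $n$. Hence $\rho=\infty$, that is,
\[c=c'+\Delta(b,b').\]
By invariance of $q$, the tuples $(b,c,b',c')$ and $(b,\tilde c,b',c')$ have the same type. So also $\tilde c=c'+\Delta(b,b')$, contradicting $\tilde c\neq c$.
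\end{proof}

Domination by the value group and the residue field fails as well, again over every base.

\begin{corollary}
For every small set $C$ there are $a,a'\models p|C$ with
\[\Gamma(Ca)\cap\Gamma(Ca')=\Gamma(C),\qquad k(Ca)=k(Ca')=k(C),\]
such that $\tp(a/C\Gamma(Ca)k(Ca))$ does not imply $\tp(a/Ca')$.
\end{corollary}

\begin{proof}
Take $M$ and $a=(b,c)$ as above. Choose a positive $b'\in\mathbf R$ with $\gamma<v(b')<\gamma+1$ and $v(b')\notin\Gamma(M)\oplus\Q\gamma$, and let $a'=(b',f(b'))$. Lemma \ref{type} applies to both $b$ and $b'$, and gives the displayed equalities.

Choose $\tilde c\neq c$ with $\tilde c\equiv_{Mb}c$. Then $(b,\tilde c)$ and $(b,c)$ have the same type over $C\Gamma(Ca)k(Ca)\subseteq\dcl(Mb)$. The formula $y=f(b')+\Delta(x,b')$, whose parameters are the coordinates of $a'$, holds of $(b,c)$ but not of $(b,\tilde c)$.
\end{proof}

\end{document}
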